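# CENTERED MULTILEVEL SAMPLING: RELATIVE APPROXIMATION OF SMALL COVARIANCES AND APPLICATIONS TO THE ISING MODEL IN A FIELD

Claude

*Autonomous unpublished manuscript*

We consider the problem of computing, with small relative error, the covariance of two spins of a ferromagnetic Ising model. This covariance is typically exponentially small. Goldberg and Jerrum gave a fully polynomial randomized approximation scheme for it when there is no external field. We give such a scheme in a positive field, at every temperature and on all graphs of bounded degree. The algorithm cuts the graph along level sets of the covariance, and uses the decoupled system as a control variate at each level. Its analysis rests on a comparison between ratio mixing and the two-point function. The method also covers fields of arbitrary signs, and the bipartite hard-core model, below their tree uniqueness thresholds. Unless #BIS can be approximated in polynomial time, the degree bound cannot be removed for positive fields, and the threshold cannot be improved for arbitrary fields.

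**1. Introduction.** One of the basic observables of a spin system is the covariance, or truncated two-point function,

$$c(u,v)=\langle\sigma_u\sigma_v\rangle-\langle\sigma_u\rangle\langle\sigma_v\rangle .$$

Away from criticality it usually decays exponentially with the distance between $u$ and $v$, while the noise of a Monte Carlo average does not decay at all. Direct simulation then needs exponentially many samples to produce one correct digit. In lattice field theory this is called the *signal-to-noise problem*. One would like to have a *fully polynomial randomized approximation scheme* (FPRAS), that is, an algorithm which returns $c(u,v)$ with relative error at most $\varepsilon$, with probability at least $3/4$, in time polynomial in the input size and in $1/\varepsilon$.

Our main example is the ferromagnetic Ising model on a graph $G=(V,E)$,

$$\mu(\sigma)=\frac1Z\prod_{xy\in E}(1+\lambda_{xy}\sigma_x\sigma_y)\prod_{x\in V}(1+t_x\sigma_x),\qquad \sigma\in\{-1,+1\}^V. \tag{1}$$

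Here $\lambda_e=\tanh J_e\in(0,1)$ and $t_x=\tanh h_x\in(-1,1)$ are rational numbers which encode the couplings and the fields. For nonnegative fields, Jerrum and Sinclair [13] gave an FPRAS for $Z$, and Randall and Wilson [20] derived a sampler from it. These results give $c(u,v)$ up to an additive error only. Goldberg and Jerrum [9] obtained an FPRAS for $c(u,v)$ in zero field, and showed that for an antiferromagnet even its sign is #P-hard to determine. In zero field, $c(u,v)=\langle\sigma_u\sigma_v\rangle$ is a ratio of two sums of positive terms, and their Markov chain is built on this fact. In a field, $c(u,v)$ is the difference of two quantities of order one. To our knowledge, no FPRAS was known in this case, even at high temperature.

Our method is the following. Separate $u$ from $v$ by a sequence of nested cuts. The configurations $Y_0,\dots,Y_\ell$ seen on these cuts form a Markov chain. Let $k_i$ be the density of $(Y_{i-1},Y_i)$ with respect to the product of its marginals. The constant $1$ is the density of a system in which the two cuts are decoupled, and we subtract it at every level. This gives

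$$c(u,v)=\mathbb E\Big[f_u(\tilde Y_0)\prod_{i=1}^{\ell}\big(k_i(\tilde Y_{i-1},\tilde Y_i)-1\big)\,f_v(\tilde Y_\ell)\Big],$$

where $f_u,f_v$ represent the two spins and the $\tilde Y_i$ are *independent* copies of the $Y_i$. We draw $N$ samples on each cut, and average over all their combinations by multiplying matrices. The difficulty is to place the cuts so that a polynomial $N$ is enough.

Factorized estimators go back to the multilevel algorithm of Lüscher and Weisz [15]. Meyer [16] adapted it to two-point functions, and Della Morte and Giusti [3] used products of sampled transfer matrix elements. These works obtain exponential error reductions on lattices, supported by spectral arguments and by experiments, but no worst-case guarantee. A general theory of such averages is given in [14]. Feng, Fu and Guo [6] recently obtained an FPRAS for two-terminal network reliability, another exponentially small quantity. We share with them the idea of discovering the vertices in decreasing order of the quantity to be estimated, and of controlling errors by supermultiplicativity. Their explorations rely on independent edges and on a positive event, neither of which is available here.

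We first prove that, in a monotone system with a mild mixing property, the ratio mixing coefficient of two distant sets exceeds their largest two-point function by at most a polynomial factor (see Proposition 2.1). It follows that cuts placed along the level sets of $c(u,\cdot)$ lead to an FPRAS (see Theorem 3.1).

The main application is an FPRAS for (1) on graphs of bounded degree, when all the $\lambda_e$ and $t_x$ lie in a fixed compact subset of $(0,1)$ (see Theorem 4.1). There is no condition on the temperature, and the fixed field may be arbitrarily weak. We also treat fields of arbitrary signs, and the bipartite hard-core model, below the tree uniqueness thresholds (see Theorem 4.2).

For the Ising model the hypotheses are needed. One vertex of unbounded degree in the first case, or a coupling above the threshold in the second, makes the problem as hard as approximately counting the independent sets of a bipartite graph (see Proposition 5.1). This last problem, #BIS, is conjectured to have no FPRAS [4].

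Section 2 contains the correlation inequalities and the mixing estimate. The algorithm is described and analyzed in Section 3, and applied in Section 4. The hardness results are proved in Section 5, and Section 6 concludes.

**2. On the covariances of monotone spin systems.** The graph $G$ is simple and has $n\ge2$ vertices, maximum degree at most $\Delta$ and distance $d$. We assume that it is connected, since different components are independent. A *pinning* fixes the values of some coordinates of a random vector. It is *feasible* if it has positive probability.

A *monotone system* is a probability measure

$$\mu(\sigma)\propto\prod_{xy\in E}\phi_{xy}(\sigma_x,\sigma_y)\prod_{x\in V}\phi_x(\sigma_x)$$

on $\{-1,+1\}^V$, with nonnegative factors such that $\phi_{xy}(+,+)\phi_{xy}(-,-)\ge\phi_{xy}(+,-)\phi_{xy}(-,+)$. By the FKG inequality [7], increasing functions have nonnegative covariance under $\mu$, and also after any feasible pinning. We always assume that, for a rational constant $\theta\in(0,1/2]$,

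$$c(x,y)\ge\theta\qquad\text{whenever } d(x,y)\le1. \tag{2}$$

EXAMPLE 2.1. Suppose that $\kappa\le\lambda_e\le1-\kappa$ and $|t_x|\le1-\kappa$ in (1), where $\kappa>0$. For an edge $xy$, let $p_{\pm\pm}$ be the conditional law of $(\sigma_x,\sigma_y)$ given the other spins. These four probabilities are bounded below in terms of $\Delta$ and $\kappa$, and the conditional covariance is

$$4p_{+-}p_{-+}\Big[\Big(\frac{1+\lambda_{xy}}{1-\lambda_{xy}}\Big)^2-1\Big].$$

The conditional means are increasing functions of the other spins, so by FKG $c(x,y)$ is at least the mean of this expression. The variances are also bounded below. Hence (2) holds with $\theta=\theta(\Delta,\kappa)$.

2.1. *Two correlation inequalities.* Both parts of the next lemma are classical. For the Ising model, (a) is due to Graham [10]. Part (b) is Newman's argument [17].

LEMMA 2.1. (a) *For all vertices $x,y,z$, we have $c(x,z)\ge c(x,y)c(y,z)$. In particular, $c(x,y)\ge\theta^{d(x,y)}$ for $x\ne y$.*

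(b) *If $f$ depends only on the spins in $X$, and $g$ only on the spins in $X'$, then*

$$|\mathrm{Cov}(f,g)|\le\|f\|_\infty\|g\|_\infty\sum_{x\in X,\,y\in X'}c(x,y).$$

PROOF. The function $\langle\sigma_x|\sigma_y\rangle$ is affine in $\sigma_y$, with slope $c(x,y)/c(y,y)$. Therefore

$$c(x,z)=\frac{c(x,y)c(y,z)}{c(y,y)}+\big\langle\mathrm{Cov}(\sigma_x,\sigma_z\,|\,\sigma_y)\big\rangle .$$

The last term is nonnegative and $c(y,y)\le1$, which gives (a).

Set $\bar f=\|f\|_\infty\sum_{x\in X}\sigma_x$ and $\bar g=\|g\|_\infty\sum_{y\in X'}\sigma_y$. The functions $\bar f\pm f$ and $\bar g\pm g$ are increasing. Adding the FKG inequalities for $(\bar f+f,\bar g\pm g)$ and $(\bar f-f,\bar g\mp g)$ gives $\mathrm{Cov}(\bar f,\bar g)\pm\mathrm{Cov}(f,g)\ge0$, which is (b). $\square$

2.2. *Cut variables and ratio mixing.* For a nonempty proper subset $A$ of $V$, let $E_A$ be the set of edges with exactly one endpoint in $A$, and let $\partial A$ be the set of all endpoints of these edges. The simplest variable attached to this cut is $\sigma_{\partial A}$. At low temperature we will need another one, so we list the properties that we use.

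DEFINITION 2.1. A *cut representation* of $\mu$, with parameters $K\ge1$ and $r\in\mathbb N$, consists of a random binary vector $\omega$ of polynomial length and, for every cut, an explicit subvector $W_A=W_{V\setminus A}$, with the following properties.

(C1) If $A\subset A'\subset A''$, then $W_A$ and $W_{A''}$ are conditionally independent given $W_{A'}$.

(C2) There are explicit rational functions $f_x$, with $|f_x|\le K$, such that $\mathrm{Cov}(f_x(W_{\{x\}}),f_y(W_{\{y\}}))=c(x,y)$ for $x\ne y$.

(C3) For each feasible value $a$ of $W_A$, there is a function $g_{A,a}$ of $\sigma_{\partial A}$ such that $\mathbb P(W_A=a)=\langle g_{A,a}\rangle$ and, if $\partial A\cap\partial B=\varnothing$,

$$\mathbb P(W_A=a,W_B=b)=\langle g_{A,a}\,g_{B,b}\rangle .$$

Moreover, for every set $X$ with $d(X,\partial A)>r$,

$$|\langle g_{A,a}\,|\,\sigma_X\rangle|\le8\langle g_{A,a}\rangle. \tag{3}$$

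(C4) In time polynomial in the input size and in $1/\zeta$, one can sample $\omega$ with total variation error $\zeta$. In the same time, one can approximate the probability of any pinning of $\omega$ with relative error $\zeta$ and failure probability $\zeta$.

Inequality (3) asks only for a bounded density. The FKG inequality turns it into a bound with the exact exponential order of the two-point function.

PROPOSITION 2.1. *If $d(A,B)\ge2r+5$, then, for all feasible values $a$ and $b$,*

$$\Big|\frac{\mathbb P(W_A=a,W_B=b)}{\mathbb P(W_A=a)\mathbb P(W_B=b)}-1\Big|\le64n^2\theta^{-2r-4}\max_{x\in A,\,y\in B}c(x,y).$$

PROOF. Put $f=g_{A,a}/\langle g_{A,a}\rangle$ and $g=g_{B,b}/\langle g_{B,b}\rangle$. The left-hand side equals $|\mathrm{Cov}(f,g)|$. Let $X$ and $X'$ be the sets of vertices at distance exactly $r+2$ from $A$ and from $B$, respectively. The $(r+2)$-neighborhoods of $A$ and $B$ are disjoint. Conditioning on all spins outside the two $(r+1)$-neighborhoods, and using the Markov property of $\mu$, we get

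$$\mathrm{Cov}(f,g)=\mathrm{Cov}\big(\langle f|\sigma_X\rangle,\langle g|\sigma_{X'}\rangle\big).$$

By (3) and Lemma 2.1(b), this is at most $64\sum_{x'\in X,\,y'\in X'}c(x',y')$ in absolute value. Given $x'$ and $y'$, choose $x\in A$ and $y\in B$ with $d(x,x')=d(y,y')=r+2$. Lemma 2.1(a) gives $c(x,y)\ge\theta^{2r+4}c(x',y')$, and the result follows. $\square$

**3. The centered multilevel method.** We first analyze the estimator for a given chain. We then explain how the cuts are found.

3.1. *The estimator.* Let $\ell\ge1$, and let $Y_0,\dots,Y_\ell$ be random variables with finite supports and laws $\pi_0,\dots,\pi_\ell$. Assume that $Y_i$ and $Y_j$ are conditionally independent given $Y_m$ whenever $i<m<j$. For $i<j$, define on the supports

$$D_{ij}(a,b)=\frac{\mathbb P(Y_i=a,Y_j=b)}{\pi_i(a)\pi_j(b)}-1 .$$

The kernels $1+D_{ij}$ satisfy the Chapman–Kolmogorov equation, and $D_{ij}$ has mean zero in each variable. Hence

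$$\sum_wD_{im}(a,w)D_{mj}(w,b)\,\pi_m(w)=D_{ij}(a,b),\qquad i<m<j. \tag{4}$$

For $0<i<\ell$, draw $Y_i^1,\dots,Y_i^N$ from $\pi_i$, all the samples being independent. Set

$$M_{ij}(a,b)=\frac1{N^{j-i-1}}\sum_{k_{i+1},\dots,k_{j-1}}D_{i,i+1}\big(a,Y_{i+1}^{k_{i+1}}\big)\,D_{i+1,i+2}\big(Y_{i+1}^{k_{i+1}},Y_{i+2}^{k_{i+2}}\big)\cdots D_{j-1,j}\big(Y_{j-1}^{k_{j-1}},b\big),$$

so that $M_{i,i+1}=D_{i,i+1}$. Let $\hat M(a,b)$ be obtained from $M_{0\ell}(a,b)$ by replacing each kernel entry with an approximation whose absolute error is at most $\eta$. These errors may depend on the samples in any way.

PROPOSITION 3.1. *Assume that, for some $\Gamma\ge1$ and $\rho>0$,*

$$|D_{ij}|\le\Gamma\rho^{j-i}\qquad\text{for all } i<j. \tag{5}$$

*If $N\ge\ell\Gamma^2$ and $\eta\le\rho/(2\ell\Gamma)$, then, for all $a$ and $b$,*

$$\mathbb E\,|\hat M(a,b)-D_{0\ell}(a,b)|\le\Gamma^2\rho^\ell\big(\sqrt{2\ell/N}+8\ell\eta/\rho\big).$$

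The estimate contains a fixed power of $\Gamma$, and not $\Gamma^\ell$. This is why (5) is required for all pairs of levels.

PROOF. By (4), $\mathbb EM_{ij}(a,b)=D_{ij}(a,b)$. We compute the variance as in Hoeffding [12]. Let $\Phi$ be one term of the sum defining $M_{ij}(a,b)$. For $S\subset\{i+1,\dots,j-1\}$, let $\Phi_S$ be its conditional expectation given the samples at the levels in $S$. By (4), $\Phi_S$ is a product of $|S|+1$ kernels whose lengths add up to $j-i$. Thus $|\Phi_S|\le\Gamma^{|S|+1}\rho^{j-i}$.

Two terms whose indices agree exactly on $S$ have product of mean $\mathbb E\Phi_S^2$, and the proportion of such pairs is at most $N^{-|S|}$. The set $S=\varnothing$ contributes at most the square of the mean. Therefore

$$\mathrm{Var}\,M_{ij}(a,b)\le\Gamma^2\rho^{2(j-i)}\big[(1+\Gamma^2/N)^\ell-1\big].$$

Since $e^x-1\le2x$ on $[0,1]$ and $\sqrt e<2$, we deduce that

$$\mathbb E|M_{0\ell}(a,b)-D_{0\ell}(a,b)|\le\Gamma^2\rho^\ell\sqrt{2\ell/N},\qquad \mathbb E|M_{ij}(a,b)|\le2\Gamma\rho^{j-i}. \tag{6}$$

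Now write each approximate entry as the exact entry plus an error, and expand $\hat M(a,b)$. Consider the term in which the error is chosen at $k\ge1$ prescribed positions. These positions split the levels $0,\dots,\ell$ into $k+1$ disjoint blocks $[i,j]$, with $\sum(j-i)=\ell-k$. We regard levels $0$ and $\ell$ as containing the single points $a$ and $b$.

Sum first over the interior indices of each block, and then bound each error by $\eta$. The term is at most $\eta^k$ times a product over the blocks. A block with $i=j$ contributes $1$. A block with $i<j$ contributes the average of $|M_{ij}|$ over the points of levels $i$ and $j$. Different blocks involve independent samples, so by (6) the term has mean absolute value at most $\eta^k(2\Gamma)^{k+1}\rho^{\ell-k}$. Consequently,

$$\mathbb E|\hat M(a,b)-M_{0\ell}(a,b)|\le2\Gamma\rho^\ell\big[(1+2\Gamma\eta/\rho)^\ell-1\big]\le8\ell\Gamma^2\eta\rho^{\ell-1}.$$

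Together with (6), this proves the proposition. $\square$

3.2. *The approximation scheme.* We can now state the general result.

THEOREM 3.1. *Consider a class of monotone systems which satisfy* (2) *with a common $\theta$. Assume that they have cut representations with a common $K$ and with $r=O(\log n)$. Then there is an FPRAS for $c(u,v)$, $u\ne v$, on this class.*

Fix $u$, write $q(x)=c(u,x)$, and set

$$\rho=\theta^{2r+7},\qquad\Gamma=128n^2\theta^{-2r-5}.$$

Call a sequence $\{u\}=A_0\subset A_1\subset\dots\subset A_\ell$ *admissible* if, for every $i$,

$$q\ge\theta\rho^i\ \text{ on } A_i,\qquad q\le2\rho^i\ \text{ on } V\setminus A_i. \tag{7}$$

By (2), the sequence reduced to $A_0$ is admissible.

LEMMA 3.1. *Let $A_0,\dots,A_\ell$ be admissible, with $\ell\ge1$, and let $y\notin A_\ell$. Put $Y_i=W_{A_i}$ for $i<\ell$ and $Y_\ell=W_{\{y\}}$. These variables have the conditional independence property of Section* 3.1 *and satisfy* (5).

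PROOF. The first assertion is (C1), applied to the sets $A_0\subset\dots\subset A_{\ell-1}\subset V\setminus\{y\}$. Let $i<j$, $x\in A_i$ and $z\notin A_j$. By Lemma 2.1(a) and (7),

$$\theta^{d(x,z)}\le c(x,z)\le\frac{q(z)}{q(x)}\le\frac{2\rho^{j-i}}{\theta}\le\theta^{2r+5}.$$

Thus $d(x,z)\ge2r+5$. We may apply Proposition 2.1 with $A=A_i$, and with $B=V\setminus A_j$ if $j<\ell$ or $B=\{y\}$ if $j=\ell$. This gives (5). $\square$

For $\varepsilon\in(0,1)$, choose

$$\delta=\frac{\varepsilon\rho}{64n^2K^2\Gamma^2},\qquad N=\Big\lceil\frac{36n}{\delta^2}\Big\rceil,\qquad\eta=\frac{\delta\rho}{16n}. \tag{8}$$

LEMMA 3.2. *Let $A_0,\dots,A_\ell$ be admissible, with $0\le\ell\le n$, and let $y\notin A_\ell$. From $O(nN)$ exact samples of $\omega$, and $O(nN^2)$ kernel entries with error at most $\eta$, one can compute $\hat q(y)$ such that*

$$\mathbb P\big(|\hat q(y)-q(y)|>\varepsilon\rho^{\ell+1}/4\big)\le\frac1{16n^2}.$$

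PROOF. Suppose first that $\ell\ge1$, and use the chain of Lemma 3.1. By (C2),

$$q(y)=\sum_{a,b}\pi_0(a)\pi_\ell(b)\,f_u(a)D_{0\ell}(a,b)f_y(b).$$

Draw $N$ pairs $(a_k,b_k)$ from $\pi_0\otimes\pi_\ell$, independently of each other and of the samples at the other levels. Put

$$\hat q(y)=\frac1N\sum_{k=1}^Nf_u(a_k)\hat M(a_k,b_k)f_y(b_k).$$

With $D_{0\ell}$ in place of $\hat M$, this would be an average of independent variables with mean $q(y)$, bounded by $K^2\Gamma\rho^\ell$. Applying Proposition 3.1 conditionally on the pairs, we obtain

$$\mathbb E|\hat q(y)-q(y)|\le K^2\Gamma^2\rho^\ell\big(3\sqrt{\ell/N}+8\ell\eta/\rho\big)\le K^2\Gamma^2\rho^\ell\delta=\frac{\varepsilon\rho^{\ell+1}}{64n^2}.$$

If $\ell=0$, average $\frac12(f_u(\omega)-f_u(\omega'))(f_y(\omega)-f_y(\omega'))$ over $N$ pairs of independent copies. The mean absolute error is at most $2K^2/\sqrt N$, so the same final bound holds. In both cases we conclude by Markov's inequality. $\square$

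PROOF OF THEOREM 3.1. Start from $A_0=\{u\}$. For $\ell=0,\dots,n-1$, perform the following steps with fresh randomness:

- compute $\hat q(y)$ for every $y\notin A_\ell$, as in Lemma 3.2;
- set $A_{\ell+1}=A_\ell\cup\{y\notin A_\ell:\hat q(y)\ge\rho^{\ell+1}\}$;
- if $v\in A_{\ell+1}$, return $\hat q(v)$ and stop.

Assume for the moment that the samples are exact and that all kernel errors are at most $\eta$. Suppose that $A_0,\dots,A_\ell$ is admissible, and that all the estimates of stage $\ell$ have error at most $\varepsilon\rho^{\ell+1}/4$. Then the added vertices satisfy $q\ge\frac34\rho^{\ell+1}$, and the remaining vertices satisfy $q\le\frac54\rho^{\ell+1}$. Hence the extended sequence is admissible. If $v$ is added, then $\hat q(v)$ has relative error at most $\varepsilon/3$.

There are at most $n^2$ estimates. By Lemma 3.2, applied conditionally on the previous stages, all of them are accurate with probability at least $15/16$. In that event the algorithm returns a value, since $v\notin A_n$ would imply $\theta^{n-1}\le q(v)\le2\rho^n$, which is false.

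It remains to implement the samples and the kernels. Each number $1+D_{i-1,i}(a,b)$ is the probability of a pinning divided by the product of two others, and it is at most $2\Gamma$. By (C4) with $\zeta\le\eta/(8\Gamma)$, we obtain it with error at most $\eta$. The total number $T$ of calls to (C4) is polynomial. Take also $\zeta\le1/(8T)$. The algorithm can then be coupled with the ideal one so that they differ with probability at most $1/8$. The total failure probability is less than $1/4$. The running time is polynomial by Section 3.3. $\square$

3.3. *Complexity analysis.* The numbers $\hat M(a_k,b_k)$ are entries of a product of $\ell$ matrices of size $N\times N$. The whole algorithm therefore makes $O(n^3N^2)$ calls to (C4), and $O(n^3N^3)$ arithmetic operations on rationals of polynomial length. By (8),

$$N=O\big(K^4n^{13}\theta^{-12r-34}\varepsilon^{-2}\big).$$

For $r=O(\log n)$, the quantities $N$, $1/\eta$ and $1/\zeta$ are polynomial in $n$ and $1/\varepsilon$. By contrast, the cost of direct simulation is of order $c(u,v)^{-2}\varepsilon^{-2}$, which can be exponential in $n$.

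**4. Centered multilevel method and the Ising model.** We now come to our main result.

THEOREM 4.1. *Fix $\Delta\ge3$ and $\kappa\in(0,1/2)$. There is an FPRAS for $c(u,v)$, $u\ne v$, in the Ising model* (1) *on graphs of maximum degree at most $\Delta$, when all the $\lambda_e$ and $t_x$ belong to $[\kappa,1-\kappa]$.*

In particular, the theorem applies to all finite subgraphs of a cubic lattice, in any fixed dimension, at any fixed temperature and in any fixed nonzero uniform field.

The spins themselves are not suitable cut variables here. Pinning some of them to $-1$ creates fields of both signs, for which no approximation algorithm is known at low temperature. We use instead the subgraphs of [13]. The hypotheses of Theorem 4.1 are in force in Sections 4.1 and 4.2, and we write $\sigma_T=\prod_{x\in T}\sigma_x$ inside Ising expectations.

4.1. *The subgraph representation.* For $F\subset E$, let $\mathrm{odd}(F)$ be the set of vertices of odd degree in $F$. Expanding the edge factors in (1) gives

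$$Z=2^n\sum_{F\subset E}\ \prod_{e\in F}\lambda_e\prod_{x\in\mathrm{odd}(F)}t_x .$$

Let $\omega$ be a random edge set with law proportional to these terms, and put $W_A=\omega\cap E_A$.

Given $W_{A'}$, the weight factorizes over the edges inside $A'$ and the edges outside $A'$. This gives (C1).

Inserting $\sigma_x$ in the expansion exchanges the vertex weights $1$ and $t_x$. Define $f_x=t_x$ if $x$ has even degree in $\omega$, and $f_x=1/t_x$ otherwise. Then $\mathbb Ef_x=\langle\sigma_x\rangle$ and $\mathbb Ef_xf_y=\langle\sigma_x\sigma_y\rangle$ for $x\ne y$. This gives (C2) with $K=1/\kappa$.

The same expansion shows that the identities in (C3) hold with

$$g_{A,a}=\frac{\sigma_{\mathrm{odd}(a)}\prod_{e\in a}\lambda_e}{p_A},\qquad p_A=\prod_{xy\in E_A}(1+\lambda_{xy}\sigma_x\sigma_y). \tag{9}$$

The next lemma is the argument of Jerrum and Sinclair [13]. We repeat it because pinnings must be allowed.

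LEMMA 4.1. *The subgraph representation satisfies* (C4).

PROOF. After a pinning, we have a law $\pi$ on the subsets of $m$ free edges. Each vertex contributes a factor in $[\kappa,1]$ which depends only on the parity of its degree. Flipping one edge changes the weight by a factor in $[\kappa^3,\kappa^{-3}]$. The lazy Metropolis chain therefore performs any given flip with probability at least $\kappa^3/(2m)$.

Given two states $I$ and $I'$, decompose $I\triangle I'$ into edge-disjoint trails, by a rule depending only on this set. Do this so that each vertex of odd degree in $I\triangle I'$ is an end of exactly one open trail, and no other vertex is. Pass from $I$ to $I'$ by flipping the edges along these trails, in order. If this path uses a transition from $F$, put $F^*=I\triangle I'\triangle F$. The transition and $F^*$ determine $I\triangle I'$ and the edges already flipped, and so they determine $I$ and $I'$.

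Each edge occurs as often in $(F,F^*)$ as in $(I,I')$. The unordered pair of parities at a vertex is also the same, except possibly at the start and at the current end of the trail being traversed. Thus

$$\pi(I)\pi(I')\le\kappa^{-4}\pi(F)\pi(F^*).$$

Summing over $F^*$, the congestion is at most $2m\kappa^{-7}$. The paths have length at most $m$, so the relaxation time is at most $2m^2\kappa^{-7}$ by the canonical path bound [21]. Since $\log(1/\min\pi)=O(m+n)$, we can sample in polynomial time after any pinning.

Finally, the probability of a pinning is a product of at most $|E|$ conditional probabilities of single edges. Each of them is at least $\kappa^3/2$, and can be estimated by sampling. $\square$

4.2. *Boundary conditions at logarithmic distance.* It remains to prove (3). Let $H$ be a subgraph of $G$, with the same parameters, and let $S$ be a set of its vertices. In the next three statements, distances and expectations refer to $H$. Set

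$$s=\lceil2\kappa^{-2}\log(2n)\rceil,\qquad C=\frac{\Delta\log(4/\kappa)}{2\kappa},\qquad r=s+\lceil(C+1)\log(2n)\rceil .$$

Let $U$ be the set of vertices within distance $s$ of $S$. Write $\langle\cdot\rangle^0$ for the model on the subgraph induced by $U$, and $\langle\cdot\rangle^+$ for the model with all spins outside $U$ pinned to $+1$.

We use the Griffiths–Ginibre comparison [8] in the following form. If one model has nonnegative couplings and fields, which dominate in absolute value those of a second model, then $\langle\sigma_T\rangle_{\rm first}\ge|\langle\sigma_T\rangle_{\rm second}|$ for every $T$. In particular,

$$0\le\langle\sigma_T\rangle^0\le\langle\sigma_T\rangle\le\langle\sigma_T\rangle^+,\qquad T\subset S. \tag{10}$$

The following lemma adapts a random current argument of Ott [18], who attributes the idea to Duminil-Copin.

LEMMA 4.2. *For every $T\subset S$, we have $\langle\sigma_T\rangle^+\le2\langle\sigma_T\rangle^0$.*

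PROOF. Add a ghost vertex. Let $E_0$ consist of the edges of $H$ inside $U$, together with a *field edge* of coupling $h_x$ from each $x\in U$ to the ghost. Obtain $E_1$ from $E_0$ by adding, for each edge from some $x\in U$ to the outside, an edge of the same coupling from $x$ to the ghost. These additional edges start at distance exactly $s$ from $S$.

A current on $E_i$ is a map $\nu:E_i\to\{0,1,\dots\}$, with weight $\prod_eJ_e^{\nu_e}/\nu_e!$. Its sources are the vertices of $U$ at which the total current is odd. Let $Z_i(T)$ be the total weight of the currents with sources $T$. Then

$$\langle\sigma_T\rangle^0=\frac{Z_0(T)}{Z_0(\varnothing)},\qquad\langle\sigma_T\rangle^+=\frac{Z_1(T)}{Z_1(\varnothing)}.$$

Draw independently, with probabilities proportional to their weights, a current $\nu_1$ on $E_1$ with sources $T$ and a current $\nu_0$ on $E_0$ without sources. Let $\mathcal F$ be the event that some current $\nu\le\nu_0+\nu_1$, supported on $E_0$, has sources $T$. The switching lemma [1, 11] gives

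$$\langle\sigma_T\rangle^0/\langle\sigma_T\rangle^+=\mathbb P(\mathcal F).$$

Indeed, view a fixed sum $\nu_0+\nu_1$ as a multigraph. Its subgraphs on $E_0$ with sources $T$, if there are any, are in bijection with those without sources, by symmetric difference.

Consider the components of $U$ formed by the edges of $H$ on which $\nu_0+\nu_1>0$. If $\mathcal F$ fails, some component contains an odd number of points of $T$ and has no positive field edge. By parity, it must use an edge of $E_1\setminus E_0$. It therefore has more than $s$ vertices.

Condition on $\nu_1$ and on the values of $\nu_0$ on the edges of $H$. This determines the components. The values of $\nu_0$ on the field edges are then independent Poisson variables, each conditioned on its parity. Each vanishes with probability at most $1/\cosh h_x\le(1-\kappa^2)^{1/2}$. Hence

$$\mathbb P(\mathcal F^c)\le n(1-\kappa^2)^{s/2}\le1/2. \qquad\square$$

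Boundary conditions containing minus spins need a separate argument. On a cubic lattice their influence decays exponentially (see [19]). On trees at low temperature and in a weak field, it does not decay uniformly in the volume. We will use only the fact that the volume is at most $n$.

Let $\xi$ be a pinning of a set $X$, and consider the Edwards–Sokal coupling [5]. Given the spins, each edge with equal spins at its ends is declared open with probability $p_e=2\lambda_e/(1+\lambda_e)$, independently. All other edges are closed. The joint weight is proportional to

$$\prod_x(1+t_x\sigma_x)\prod_{e\text{ open}}p_e\prod_{e\text{ closed}}(1-p_e),$$

on configurations which respect $\xi$ and have equal spins along open edges. Let $\mathcal C$ be the union of the open clusters of the vertices pinned to $-1$.

LEMMA 4.3. *If $d(X,S)>r$, then $\mathbb P(\mathcal C\cap U\ne\varnothing)\le1/2$.*

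PROOF. Let $L_0$ be the set of vertices pinned to $-1$. Let $L_i$ be the set of vertices at distance $i$ from $L_0$ in the open subgraph. Fix $i$, condition on $L_0,\dots,L_i$, and put $R=\bigcup_{j>i}L_j$.

Transform a configuration as follows. Close all the edges from $L_i$ to the complement of $L_0\cup\dots\cup L_i$, and change the spins of $R$ from $-1$ to $+1$. No open edge leaves $R$ after the first step, and $R$ contains no pinned vertex. So the new configuration is allowed, and it has the same sets $L_0,\dots,L_i$.

We have $1-p_e\ge\kappa/2$ and $(1+t_x)/(1-t_x)\ge e^{2\kappa}$. The weight is therefore multiplied by at least $(\kappa/2)^{\Delta|L_i|}e^{2\kappa|R|}$. The transformation is at most $2^{\Delta|L_i|}$-to-one, since the former states of the edges at $L_i$ determine $R$, and hence the former spins. It follows that

$$\mathbb E\big[e^{2\kappa|R|}\,\big|\,L_0,\dots,L_i\big]\le(4/\kappa)^{\Delta|L_i|}.$$

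By Jensen's inequality, $\mathbb E|R|\le C\,\mathbb E|L_i|$. With $m_i=\mathbb E\sum_{j\ge i}|L_j|$, this reads $m_{i+1}\le C(m_i-m_{i+1})$. Thus

$$m_i\le n\Big(\frac C{C+1}\Big)^i\le ne^{-i/(C+1)}.$$

If $\mathcal C$ meets $U$, then $L_j\ne\varnothing$ for some $j>r-s$. This has probability at most $m_{r-s}\le1/2$. $\square$

PROPOSITION 4.1. *Assume that $d(X,S)>r$, and let $\langle\cdot\rangle^\xi$ be the expectation under a pinning $\xi$ of $X$. Then*

$$|\langle\sigma_T\rangle^\xi|\le2\langle\sigma_T\rangle,\qquad T\subset S.$$

*If $p$ is a positive function which is a linear combination, with nonnegative coefficients, of the products $\sigma_T$, $T\subset S$, then $\langle p\rangle^\xi\ge\langle p\rangle/4$.*

PROOF. Condition further on all the spins outside $U$. The resulting fields on $U$ are dominated in absolute value by those of $\langle\cdot\rangle^+$. Hence $|\langle\sigma_T\rangle^\xi|\le\langle\sigma_T\rangle^+$, and the first claim follows from Lemma 4.2 and (10).

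Given $\mathcal C$, all the edges leaving $\mathcal C$ are closed, and their weights do not depend on the spins. The remaining spins thus form the Ising model on $H-\mathcal C$, with pinnings to $+1$ only. If $\mathcal C\cap U=\varnothing$, the comparison inequality, Lemma 4.2 and (10) give

$$\mathbb E[\sigma_T\,|\,\mathcal C]\ge\langle\sigma_T\rangle^0\ge\tfrac12\langle\sigma_T\rangle,\qquad T\subset S.$$

So $\mathbb E[p\,|\,\mathcal C]\ge\langle p\rangle/2$ on this event, which has probability at least $1/2$ by Lemma 4.3. On its complement we use $p>0$. $\square$

PROOF OF THEOREM 4.1. Let $H$ be $G$ with the edges of $E_A$ removed, and let $S=\partial A$. Distances in $H$ are at least those in $G$. The weights on $G$ are the weights on $H$ multiplied by $p_A$. By (9), for any pinning $\xi$, possibly empty,

$$\langle g_{A,a}\rangle_G^\xi=\Big(\prod_{e\in a}\lambda_e\Big)\frac{\langle\sigma_{\mathrm{odd}(a)}\rangle_H^\xi}{\langle p_A\rangle_H^\xi}.$$

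Proposition 4.1 applies to the numerator and to the denominator, and gives (3). Together with Section 4.1, this shows that we have a cut representation with $K=1/\kappa$ and $r=O(\log n)$. Condition (2) holds by Example 2.1, and Theorem 3.1 applies. $\square$

4.3. *Arbitrary fields and the hard-core model.* Recall that the hard-core model with activity $z$ gives weight $z^{|I|}$ to each independent set $I$, whose elements are called occupied.

THEOREM 4.2. *Fix $\Delta\ge3$. On graphs of maximum degree at most $\Delta$, there is an FPRAS for each of the following quantities:*

(a) *the covariance $c(u,v)$ in the Ising model* (1) *with $\kappa\le\lambda_e\le(1-\kappa)/(\Delta-1)$ and $|t_x|\le1-\kappa$, for fixed $\kappa>0$;*

(b) *the absolute value of the covariance of the occupation variables at $u\ne v$, in the hard-core model on a bipartite graph, for fixed rational $0<z<(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.*

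PROOF. In case (b), let $\sigma_x=+1$ mean occupied on one side of the graph and unoccupied on the other. This is a monotone system, and $c(u,v)$ is four times the required quantity. For adjacent vertices,

$$c(x,y)=4\,\mathbb P(x\text{ occupied})\,\mathbb P(y\text{ occupied}).$$

Each of these probabilities lies between $z/(1+z)^{\Delta+1}$ and $z/(1+z)$, so (2) holds. In case (a), it holds by Example 2.1. In both cases, every nonzero conditional probability of a single spin is at least a constant $\gamma>0$, and the zero ones are recognized by inspecting the neighbors.

We use the following two facts, proved in [22] for (b) and in [23] for (a). First, there are constants $C',\alpha>0$ such that two feasible pinnings of the same set, which agree within distance $j$ of $x$, give conditional laws of $\sigma_x$ differing by at most $C'e^{-\alpha j}$. Second, conditional laws of single spins can be computed with additive error $\zeta$ in time polynomial in the input size and in $1/\zeta$.

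Take $\omega=\sigma$, $W_A=\sigma_{\partial A}$ and $f_x=\sigma_x$, and let $g_{A,a}$ be the indicator of $\{\sigma_{\partial A}=a\}$. Then (C1) is the Markov property, and (C2) and the identities in (C3) are clear. Property (C4) follows from the second fact by revealing the spins one at a time. Revealing the spins of $\partial A$ one at a time and using the first fact, we also get, for $d(X,\partial A)>r$,

$$\frac{\langle g_{A,a}\,|\,\sigma_X\rangle}{\langle g_{A,a}\rangle}\le\big(1+\gamma^{-1}C'e^{-\alpha r}\big)^n .$$

This is at most $8$ for some $r=O(\log n)$, and Theorem 3.1 applies. $\square$

**5. Hardness results.** We now show that the degree bound in Theorem 4.1, and the threshold in Theorem 4.2(a), are needed. We rely on Theorem 2 of Cai et al. [2]. It states that, apart from the zero-field Ising model, approximating the partition function of an antiferromagnetic two-spin system in the nonuniqueness region of the $\Delta$-regular tree is #BIS-hard on bipartite graphs of maximum degree $\Delta$.

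For the Ising antiferromagnet with $(\Delta-1)\lambda>1$, this region contains all sufficiently small fields. Reversing the spins on one side of the graph, we obtain the following statement. *For $\Delta\ge3$ and rational $\lambda\in(1/(\Delta-1),1)$, there is a rational $t\in(0,1)$ such that it is #BIS-hard to approximate the partition function $Z_\pm$ of* (1), *on graphs of maximum degree $\Delta$, with $\lambda_e=\lambda$ and $t_x\in\{t,-t\}$.*

PROPOSITION 5.1. (a) *For some $\kappa>0$, the following would give an FPRAS for #BIS: an FPRAS for $c(u,v)$, with all $\lambda_e,t_x\in[\kappa,1-\kappa]$, on graphs in which every vertex other than $u$ has degree at most $4$.*

(b) *Let $\Delta\ge3$, and let $\lambda\in(1/(\Delta-1),1)$ be rational. For some $\kappa>0$, the following would give an FPRAS for #BIS: an FPRAS for $c(u,v)$, with $\lambda_e=\lambda$ and $|t_x|\le1-\kappa$, on graphs of maximum degree $\Delta$.*

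PROOF. Suppose that $u$ is the only neighbor of $v$, with $\lambda_{uv}=\lambda$. Computing $\langle\sigma_v|\sigma_u\rangle$ gives

$$c(u,v)=\frac{\lambda(1-t_v^2)}{1-\lambda^2t_v^2}\;4p(1-p),\qquad p=\mu(\sigma_u=-1). \tag{11}$$

If $p\le1/2$ and $w=4p(1-p)$, then $p=w/(2+2\sqrt{1-w})$. So a relative error $\varepsilon$ on $c(u,v)$ yields a relative error $O(\sqrt\varepsilon)$ on $p$.

(a) Take an instance of $Z_\pm$ with $\Delta=3$ and $\lambda=3/4$. Add a vertex $u$, joined with parameter $t'=2t/(1+t^2)$ to every vertex with $t_x=-t$. Attach a pendant vertex $v$ to $u$, and set all the field parameters equal to $t$. Let $Z'$ be the new partition function. Since

$$(1+t\sigma_x)(1-t'\sigma_x)=\frac{1-t^2}{1+t^2}\,(1-t\sigma_x),$$

the total weight $pZ'$ of the event $\{\sigma_u=-1\}$ is an explicit multiple of $Z_\pm$. All the new fields are positive. Hence $p\le1/2$, and $Z'$ has an FPRAS by [13]. By (11) we can approximate $p$, and therefore $Z_\pm$.

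(b) We may assume that the instance of $Z_\pm$ is connected. Order its vertices so that each one after the first has an earlier neighbor. For each value of the first spin, the restricted partition function is the weight of the configuration with all other spins $+1$, divided by a product of conditional probabilities of the form

$$\mu(\sigma_u=+1\,|\,\text{earlier spins}).$$

It is enough to approximate each of them. Delete the earlier vertices and absorb their spins into the fields, which remain bounded. The vertex $u$ now has degree at most $\Delta-1$. Raise its field by a fixed amount large enough to ensure $p\le1/2$. This multiplies its odds by a known rational number. Attach a pendant vertex $v$ with $t_v=0$, which does not change the law of $\sigma_u$. By (11) we can approximate $p$, and then the original odds and the required probability. $\square$

**6. Conclusion.** For a ferromagnetic Ising model on a graph of bounded degree, in a fixed nonzero field, exponentially small covariances can be computed with prescribed relative accuracy in polynomial time, whatever the temperature. The method needs three things: the FKG inequality, a bounded density at logarithmic distance, and cut variables whose probabilities can be approximated. It uses no translation invariance and no prior knowledge of the rate of decay.

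The degree of the polynomial is large and depends on $\Delta$ and $\kappa$, so the result is one of complexity rather than a practical recipe. We do not know whether this degree can be made independent of the parameters, or whether the algorithm can be derandomized.
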